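\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[An explicit universal cycle for subsets and multisets]
{An explicit universal cycle for the \\ $k$-subsets and the $k$-multisets of an $n$-set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a universal cycle for the $k$-subsets of an $n$-set whenever
$k \ge 3$, $n \ge 2^{Ck^4\log k}$, and the necessary condition
$n \mid \binom{n}{k}$ holds. For large $n$, such cycles were conjectured to exist
by Chung, Diaconis and Graham. Glock, Joos, K\"uhn and Osthus proved this, using
probabilistic arguments and the existence of designs. Our construction is
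elementary and deterministic. The cycle can be generated \emph{looplessly} in
$O(n)$ space, and for fixed $k$ the position of any subset can be found with a
constant number of arithmetic operations. The same results hold for $k$-multisets
when $n \mid \binom{n+k-1}{k}$. This proves a conjecture of Hurlbert, Johnson
and Zahl.
\end{abstract}

\maketitle

\section{Introduction and motivation}

To use a universal cycle, one must be able to write it out without storing it,
and to tell where in it a given object lies. A proof of existence seldom helps
with either task. Ruskey and Williams \cite{RW} carried out both for the
$(n-1)$-permutations of an $n$-set. They replaced Jackson's Eulerian argument
\cite{Jackson} by an explicit cycle with a ranking function and a generation
algorithm that takes $O(n)$ space and is \emph{loopless}, meaning that it does a
bounded amount of work between successive outputs. Here we do the same for
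subsets and multisets.

A \emph{universal cycle} for the $k$-subsets of $[n]=\{1,\ldots,n\}$ is a
circular string of length $\binom nk$ in which every $k$-subset appears, in some
order, as $k$ consecutive symbols. The definition for multisets is analogous.
Thus $1234524135$ is a universal cycle for the $2$-subsets of $[5]$, and $112233$
is one for the $2$-multisets of $[3]$. All symbols must occur equally often, so
$n$ must divide the length. The problem is harder than the one for permutations
because no Eulerian digraph is given. One first has to decide in which order each
subset will be written.

Chung, Diaconis and Graham \cite{CDG} conjectured that the condition
$n \mid \binom nk$ suffices when $n$ is large in terms of $k$. Direct
constructions were found by Jackson for $k=3$ \cite{Jackson} and for $k=4,5$
(unpublished), and by Hurlbert \cite{Hurlbert} for $k=3,4,6$ with $n$ coprime to
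$k$. Rudoy \cite{Rudoy} developed an inductive approach, and cycles that contain
almost all subsets are given in \cite{CHHM,DL}. The conjecture was proved by
Glock, Joos, K\"uhn and Osthus \cite{GJKO}. They run a random walk and decompose
the unused subsets by the existence theorem for $F$-designs \cite{GKLO}, which
extends Keevash's theorem \cite{Keevash}. This gives no rule for passing from one
subset to the next. Efficient generation and decoding algorithms have recently
been obtained for subsets and multisets \cite{CJS,GIJS}, but for a different
representation of these objects by strings. For multisets in the standard
representation, Hurlbert, Johnson and Zahl \cite{HJZ} conjectured that
$n \mid \binom{n+k-1}{k}$ suffices for large $n$. They proved this for $k=2,3$
and partially for $k=4,6$. To our knowledge the general case has remained open.

We treat both families at once. For $1\le\mu\le k$, let $\E$ be the family of
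$k$-multisets of $[n]$ in which no symbol occurs more than $\mu$ times. The case
$\mu=1$ gives the subsets, and $\mu=k$ gives all multisets. By an
\emph{operation} we mean a memory access, comparison or arithmetic operation on
words of $O(\log n)$ bits.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds. Let $k\ge3$ and
$n\ge 2^{Ck^4\log k}$, and suppose that $n$ divides $|\E|$. Then $\E$ has a
universal cycle with these properties.
\begin{itemize}
\item[(a)] It can be generated with $O(1)$ operations between successive symbols,
where the constant depends on neither $n$ nor $k$. The algorithm uses
$2^{O(k^3\log k)}$ words of memory and $2^{O(k^3\log k)}+O(\log n)$ operations
for initialization. Both quantities are $O(n)$.
\item[(b)] After the same initialization, given any member of $\E$, we can find
the order in which it appears and the symbol that follows it in $k^{O(1)}$
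operations.
\item[(c)] For fixed $k$, the position of a given member of $\E$ can be found in
$O(1)$ operations, and the member at a given position in $O(\log n)$ operations.
\end{itemize}
\end{theorem}

The proof uses neither probability nor any theorem on designs. We cut $\E$ into
pieces whose sizes are bounded in terms of $k$. Most pieces split into closed
walks by themselves. Each of the others is repaired by a copy of a fixed finite
model, and polynomial interpolation, as in a Reed--Solomon code, keeps the copies
disjoint. The model contains an absorber, in the sense used for designs in
\cite{GKLO} and for tight cycles by Lo, Piga and Sanhueza-Matamala \cite{LPS}.
Interleaving cycles on disjoint alphabets is also the idea behind Rudoy's product
theorem \cite{Rudoy}. Our last step is the familiar one of joining cycles along a
tree; see, for example, \cite{GSWW}.

Section 2 describes the cycle, and Section 3 gives the loopless algorithm.
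Section 4 treats the successor rule and ranking. Section 5 lists some questions
that we leave open.

\section{An explicit construction}

From now on the hypotheses of Theorem \ref{thm:main} are in force. Members of
$\E$ are called \emph{edges}. To \emph{orient} a family of edges is to write each
of them as a string $x_1\cdots x_k$. We regard this string as an \emph{arc} from
the \emph{vertex} $x_1\cdots x_{k-1}$ to the vertex $x_2\cdots x_k$. The
substrings of length $k$ of a longer string are its \emph{windows}, and they form
a walk. An orientation is \emph{balanced} if in-degree equals out-degree at every
vertex. A universal cycle is the same thing as an Euler tour of an orientation of
$\E$.

Call a family of edges \emph{null} if the total number of occurrences of each
symbol is divisible by $k$. The windows of a circular string form a null family,
and hence every family with a balanced orientation is null.

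\subsection{Boxes and cells}

Put $Q=(k!)^2$ and write $n=mQ+r$ with $2\le r\le Q+1$. Cut $[n]$ into $m$
intervals of size $Q$, followed by an interval $R$ of size $r$. All of these are
\emph{blocks}. The first $m$ are \emph{regular}, and we identify them with the
numbers $0,\ldots,m-1$. The \emph{support} of an edge is the set of regular
blocks that it meets. An edge or a string is \emph{transversal} if its symbols
lie in different blocks. A vertex is \emph{regular} if it is transversal and
avoids $R$.

A \emph{box} consists of all transversal edges on $k$ given blocks. For a set $S$
of fewer than $k$ regular blocks, the \emph{cell} $E(S)$ consists of all
non-transversal edges with support $S$. Boxes and cells are called \emph{pieces}.
They partition $\E$, and all edges of a piece have the same support.

\begin{lemma}\label{lem:box}
Every box has a balanced orientation in which one prescribed edge is written in a
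prescribed order.
\end{lemma}

\begin{proof}
Name the blocks $Z_0,\ldots,Z_{k-1}$ so that the prescribed order is a rotation
of $Z_0\cdots Z_{k-1}$, with $Z_0=R$ if $R$ is one of them. For $j\ge1$, label the
symbols of $Z_j$ by $\Z_k$, using each label $Q/k$ times. Arrange $Z_0$ in a
circle, and let $\rho'$ be the successor of $\rho$. Since $|Z_0|\ge2$ and
$k\ge3$, there is a map $\alpha:Z_0\to\Z_k$ with $\alpha(\rho)\ne\alpha(\rho')$
for all $\rho$. For each $\rho$, list $\Z_k$ as $c^\rho_0,\ldots,c^\rho_{k-1}$
with $c^\rho_0=\alpha(\rho)$ and $c^\rho_{k-1}=\alpha(\rho')$. If the labels of
$z_1\in Z_1,\ldots,z_{k-1}\in Z_{k-1}$ add up to $c^\rho_j$, write the edge
$\{\rho,z_1,\ldots,z_{k-1}\}$ as the rotation of $\rho z_1\cdots z_{k-1}$ that
ends in $Z_j$.

Consider a vertex with blocks $Z_{j+1},\ldots,Z_{j-1}$, in this circular order.
Arcs leaving it end in $Z_j$, and arcs entering it end in $Z_{j-1}$. If $j\ne0$,
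there are $Q/k$ of each kind. If $j=0$ and the labels of the vertex add up to $c$,
then the leaving arcs correspond to the $\rho$ with $\alpha(\rho)=c$, and the
entering arcs to the $\rho$ with $\alpha(\rho')=c$. So the orientation is
balanced. Adding a suitable constant to all labels in $Z_1$ gives the prescribed
edge the required rotation.
\end{proof}

For boxes that avoid $R$ we also need a better connected orientation. Let
$\Gamma=\Z_{k!}$. Identify each regular block with $\Gamma\times\Gamma$, always in
the same way, and denote the coordinates of a symbol $z$ by $\gamma(z)$ and
$\eps(z)$. Number the $k!$ orderings of the blocks of the box lexicographically by
the elements of $\Gamma$. Let $f(e)$ be the common value of $\eps$ on the edge $e$
if there is one, and $0$ otherwise. In the \emph{standard orientation}, $e$ is
written in the ordering with number
\begin{equation}\label{eq:standard}
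f(e)+\sum_{z\in e}\gamma(z).
\end{equation}

\begin{lemma}\label{lem:standard}
Let $w$ be a regular vertex on $k-1$ blocks of a box with the standard
orientation. For each $g\in\Gamma$ there is exactly one arc $wy$ with
$\eps(y)=g$, and exactly one arc $yw$ with $\eps(y)=g$. In particular, the
orientation is balanced. It has one component for each circular order of the $k$
blocks, and each component has $Q^k/(k-1)!$ arcs.
\end{lemma}

\begin{proof}
When $w$ and $\eps(y)$ are fixed and $\gamma(y)$ varies, \eqref{eq:standard}
takes every value once. This gives the first claim, and shows that every ordering
is used equally often.

A walk $z_1z_2\cdots$ visits the blocks in a fixed circular order. Given its first
vertex, the values $\eps(z_t)$ for $t\ge k$ are arbitrary, and they determine the
values $\gamma(z_t)$. Take a target vertex with the same circular order. Let the
sequence of $\eps$-values contain a long run of zeros, and then end with the
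$\eps$-values of the target, in the correct blocks. It remains to correct the
final $\gamma$-values.

Well inside the run, replace the $k$ zeros ending at position $t$ by $g$. This adds
$g$ to $f$ on one window and leaves $f$ unchanged on the others. By
\eqref{eq:standard}, it subtracts $g$ from $\gamma(z_t),\gamma(z_{t+k}),\ldots$ and
adds $g$ to $\gamma(z_{t+1}),\gamma(z_{t+k+1}),\ldots$. Several such changes, made
far apart, add any desired vector with sum zero to the last $k$ values of
$\gamma$. So the last $k-1$ values can be made arbitrary.
\end{proof}

The next lemma is the only place where divisibility is used.

\begin{lemma}\label{lem:null}
Every piece is null.
\end{lemma}

\begin{proof}
For boxes this follows from Lemma \ref{lem:box}. Let $d(\nu)$ be the number of
occurrences of a given symbol in all the edges on $\nu$ symbols. Then
$n\,d(n)=k|\E|$, so $k$ divides $d(n)$. Sorting edges by the set of other symbols
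that they contain shows that $d(\nu)$ is a fixed integer combination of the
numbers $\binom{\nu-1}{j}$ with $0\le j<k$. Since $k$ divides
$\binom Qi=\frac Qi\binom{Q-1}{i-1}$ for $0<i<k$, Vandermonde's identity gives
$d(\nu+Q)\equiv d(\nu)\pmod k$.

Hence, for any set $S$ of regular blocks, the edges whose support is contained in
$S$ form a null family. By induction on $|S|$, so do the edges whose support is
exactly $S$. The latter family is $E(S)$ if $|S|<k-1$, and it is $E(S)$ together
with one box if $|S|=k-1$.
\end{proof}

\subsection{A finite model}

We first show that any null family of sets can be taken in by reordering some
other sets. We write $P+x$ and $P-x$ for adding and deleting a symbol.

\begin{lemma}\label{lem:absorb}
Let $L$ be a null family of $k$-sets, each with one marked symbol. There is a
family $A$ of $O(k^2|L|)$ further $k$-sets, using $O(k^2|L|)$ new symbols, with
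the following properties.
\begin{itemize}
\item[(i)] There are orientations of $A$ and of $A\cup L$ for which out-degree
minus in-degree is the same at each vertex.
\item[(ii)] Each member of $A$ contains a new symbol, and its old symbols lie in
one member of $L$.
\item[(iii)] If two members of $A$ have the same new symbols, then they have the
form $e-v_1+z$ and $e-v_2+z$, where $e\in L$ and $v_1$ is the marked symbol of $e$.
\end{itemize}
\end{lemma}

\begin{proof}
Take one new symbol $\infty$. For each old symbol $v$, divide the members of $L$
that contain $v$ into groups of size $k$. Give each group new symbols
$h_1,\ldots,h_{2k-2}$, and put $H_j=h_j\cdots h_{j+k-2}$ for $1\le j\le k$.

Give each $e=\{v_1,\ldots,v_k\}\in L$, where $v_1$ is marked, new symbols
$a_1,\ldots,a_{2k-1}$. For $1\le i\le k$ put $z_i=a_{k-1+i}$ and
\[
P_i=z_1\cdots z_{i-1}v_{i+1}\cdots v_k,\qquad
C_i=a_{i+1}\,a_i\,a_{i+2}\cdots a_{i+k-2}.
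\]
Thus $C_i$ is $a_i\cdots a_{i+k-2}$ with its first two symbols exchanged. Finally,
give each pair $(e,i)$ a string $D$ of $k-1$ new symbols.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|ll|ll}
 & left string & right string & left only & right only\\ \hline
1 & $P_i\,z_i\,v_i\,D$ & $P_i\,v_i\,z_i\,D$
  & $P_i{+}z_i,\ D{+}v_i$ & $P_i{+}v_i,\ D{+}z_i$\\
2 & $H_j\,v_i\,\infty\,D$ & $H_j\,\infty\,v_i\,D$
  & $H_j{+}v_i,\ D{+}\infty$ & $H_j{+}\infty,\ D{+}v_i$\\
3 & $C_i\,\infty\,z_i\,D$ & $C_i\,z_i\,\infty\,D$
  & $C_i{+}\infty,\ D{+}z_i$ & $C_i{+}z_i,\ D{+}\infty$\\
4 & $H_1\,\infty\,H_k$ & $H_1\,v\,H_k$
  & $H_j{+}\infty\ (j\le k)$ & $H_j{+}v\ (j\le k)$\\
5 & $a_1\cdots a_{2k-2}$ & $a_1\cdots a_{k-1}\infty\,a_k\cdots a_{2k-2}$
  & $C_i{+}z_i\ (i<k)$ & $C_i{+}\infty\ (i\le k)$
\end{tabular}
\medskip
\caption{Pairs of strings, and the sets that are windows of only one string of a
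pair.}
\label{tab:pairs}
\end{table}

Form the pairs of strings in Table \ref{tab:pairs}. Rows 1--3 are taken for every
$(e,i)$. There $H_j$ comes from the group of $v_i$ that contains $e$, and $e$ is
the $j$th member of that group. Row 4 is taken for every group, and row 5 for
every $e$. In each of rows 1--3 the two strings also share $k-1$ \emph{middle}
windows, regarded as sets. These contain both exchanged symbols and the first $t$
symbols of $D$, for $0\le t\le k-2$. Let $A$ consist of the windows of the left
strings. Since $k\ge3$, property (ii) holds.

We next prove (iii), and with it that no set is a left window twice. A window that
meets a string $D$ identifies the pair $(e,i)$. It is then determined by the
number of symbols of $D$ in it, and by which of $z_i$ and $\infty$ it contains.
Every other window contains $h$'s from one group or $a$'s from one $e$. For a
group, the sets of new symbols that occur are
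\[
H_j,\qquad H_j+\infty,\qquad H_j-h_j+\infty,
\]
and these are distinct. For a member $e$, the sets that include $\infty$ are
$C_i+\infty$ and $C_i-a_{i+1}+z_i+\infty$. In both the least index of an $a$ is
$i$, and only in the first are the indices consecutive. The sets without $\infty$
are $C_i+z_i$ for $i<k$, which contain $a_{k-1}$; the sets $\{z_1,\ldots,z_i\}$,
from $P_i+z_i$; and the sets from the first middle window of row 1. The last of
these are $\{z_2,\ldots,z_i\}$ for $i\ge2$, and $\{z_1\}$ for $i=1$. So the only
coincidence is between $e-v_1+z_1$ and $e-v_2+z_1$.

As sets,
\[
P_1+v_1=e,\qquad P_i+z_i=P_{i+1}+v_{i+1}\ \ (i<k),\qquad P_k+z_k=C_k+z_k .
\]
Comparing the last two columns of the table, we see that the windows of the right
strings are the members of $A\cup L$, each occurring once. The two strings of a
pair are walks with the same first vertex and the same last vertex, which gives
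(i).
\end{proof}

The model lives on an alphabet of its own. This consists of $R$ and of regular
blocks of size $Q$, of which $s$ are called \emph{native} and the others
\emph{auxiliary}. Edges and pieces are defined as before, and Lemmas \ref{lem:box}
and \ref{lem:null} apply to them. A \emph{circuit} is a closed walk without
repeated arcs.

\begin{lemma}\label{lem:model}
For each $0\le s<k$ there is a union $U_s$ of pieces, oriented and split into
circuits, with the following properties.
\begin{itemize}
\item[(i)] One piece, the \emph{seed}, is the cell of the $s$ native blocks. Every
other piece has a support of size greater than $s$, and is determined among the
pieces of $U_s$ by its set of auxiliary blocks.
\item[(ii)] Every circuit has a transversal arc whose tail is a regular vertex.
\item[(iii)] A circuit with $\ell$ arcs meets at most $2k+3k^2\ell/Q$ blocks.
\end{itemize}
The number of blocks, the number of edges and the time needed to construct $U_s$
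are all $2^{O(k^3\log k)}$.
\end{lemma}

\begin{proof}
Begin with the seed. As long as the current pieces contain a non-transversal edge
$e$ that is not yet on a circuit, do the following. Write $e$ as $e_1\cdots e_k$
with $e_1$ and $e_k$ in the same block. Create $k$ auxiliary blocks and take one
symbol $y_1,\ldots,y_k$ from each. Make the circular string
$e_1\cdots e_ky_1\cdots y_k$ a circuit, which we call \emph{short}, and add the
pieces that contain its other $2k-1$ windows.

These windows have distinct nonempty sets of $y$'s. So the added pieces are new,
and each is determined by its auxiliary blocks: the most recently created block
identifies the circuit, and the set of $y$'s identifies the window. A window that
contains $j$ of the $y$'s, where $0<j<k$, omits $j$ symbols of $e$. One of these is
$e_1$ or $e_k$, and the other end of $e$ is kept. Hence the window loses at most
$j-1$ blocks and gains $j$. The window $y_1\cdots y_k$ has a support of size $k$.
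Thus every added piece has a larger support than $e$, and the process stops after
at most $k$ generations. A piece has at most $(2kQ)^k$ edges, so
$2^{O(k^3\log k)}$ pieces are added.

Let $L$ be the family of edges in these pieces that are not on short circuits. It
is null by Lemma \ref{lem:null}. Each of its edges is transversal and has a symbol
in an auxiliary block; mark one such symbol. Apply Lemma \ref{lem:absorb}, and put
every new symbol in a new auxiliary block of its own. By parts (ii) and (iii) of
that lemma, the members of $A$ are transversal and lie in new boxes with distinct
sets of auxiliary blocks. Add these boxes. Their supports have size at least
$k-1$. If $s=k-1$, then the seed avoids $R$, hence so do all the pieces, and the
size is $k$. This proves (i).

By Lemma \ref{lem:box}, each of the boxes just added has a balanced orientation in
which its member of $A$ is written as in the left strings. Now replace the arcs of
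the left strings by those of the right strings. This is a balanced orientation of
the union of $L$ and these boxes. Take an Euler tour of each of its components as
a further circuit.

For a short circuit, the arc $y_1\cdots y_k$ gives (ii). In the other circuits all
arcs are transversal. If such a circuit contains a symbol of $R$, then the next
$k-1$ symbols form a regular vertex. If it does not, then all its vertices are
regular.

Statement (iii) is clear for short circuits. For any other circuit, let $\beta$ be
the number of boxes from which it contains an arc that was not replaced. One end
of such an arc is incident with $2Q/k$ arcs in the orientation of
Lemma \ref{lem:box}, and at most one of those was replaced. So $\beta\le k\ell/Q$.
The remaining arcs of the circuit make up whole right strings. Each right string
starts at the tail of the first arc of its left string. In the box of that arc,
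some arc that was not replaced enters this vertex. Different strings lead to
different boxes, so the circuit contains at most $\beta$ right strings. Therefore
it meets at most $k\beta+2k\beta$ blocks.
\end{proof}

\subsection{Placing the models}

Let $N=2^{O(k^3\log k)}$ be a positive upper bound on the number of auxiliary
blocks in each model. Choose a prime $p$ with $k^{2k+3}N<p<2k^{2k+3}N$. If $C$ is
large enough, then $m\ge p^{2k}$. Let $X$ be the power of $p$ with
\[
p^{2k-1}X\le m<p^{2k}X .
\]
Then $X\ge p>4k$. Write each regular block as $\sigma X+x$ with $0\le x<X$. We
call $\sigma$ its \emph{zone} and $x$ its \emph{offset}. A zone has $2k$ digits in
base $p$, and the second digit from the left is its \emph{header}.

Assign distinct nonzero digits to the quadruples $(\kappa,\Lambda,s,j)$ with
$\kappa\in[k^2]$, $\Lambda\subseteq[k^2]$, $|\Lambda|<k$, $0\le s<k$ and
$1\le j\le N$. There are at most $k^{2k+3}N$ of them. A block whose header stands
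for such a quadruple has \emph{colour} $\kappa$ and \emph{list} $\Lambda$. Every
other regular block has colour $1$ and an empty list.

Let $S$ consist of the blocks $b_1<\cdots<b_s$, where $s<k$ and
$b_i=\sigma_iX+x_i$. Let $\Lambda$ be the set of their colours. Let $\kappa$ be the
least colour that lies neither in $\Lambda$ nor in the list of any $b_i$. It exists
because at most $sk<k^2$ colours are excluded. Define two polynomials, both zero
when $s=0$:
\begin{itemize}
\item $G$, of degree less than $2ks$ over $\Z_p$, whose values at $1,\ldots,2ks$
are the digits of $\sigma_1,\ldots,\sigma_s$;
\item $g$, of degree less than $s$ over $\Z_X$, with $g(i)=x_i$ for $1\le i\le s$.
\end{itemize}
The $j$th \emph{auxiliary block of $S$} has offset $g(s+j)$, and its zone has the
digits
\[
0,\quad (\kappa,\Lambda,s,j),\quad
G\bigl(2k(s+j-1)+1\bigr),\ \ldots,\ G\bigl(2k(s+j)-2\bigr).
\]
All evaluation points lie between $1$ and $p-1$, so their differences are
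invertible and interpolation is unique in both rings. Auxiliary blocks are less
than $p^{2k-1}X\le m$, and they never lie in zone $0$. Their headers distinguish
them from each other and from the $b_i$.

Let $U(S)\subseteq\E$ be the copy of $U_s$ in which the $i$th native block is
$b_i$ and the auxiliary blocks are those of $S$. Its seed is $E(S)$.

\begin{lemma}\label{lem:place}
\emph{(i)} A piece of $\E$ is a non-seed piece of $U(S)$ for at most one $S$. With
the models stored in tables, we can find this $S$, or learn that there is none, in
$k^{O(1)}$ operations.

\emph{(ii)} Given $k-1$ regular blocks, each zone contains at most $k$ blocks that
complete them to a box lying in some $U(S)$.
\end{lemma}

\begin{proof}
Let $T$ and $T'$ be supports of non-seed pieces of $U(S)$ and $U(S')$, and suppose
that they have the same multiset of zones. Each contains an auxiliary block of its
own copy. Let $\kappa,\Lambda$ and $\kappa',\Lambda'$ be the colours and lists of
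these blocks. Suppose that $\kappa\ne\kappa'$. The set $T$ contains a block of
colour $\kappa'$, which must belong to $S$, and so $\kappa'\in\Lambda$. The set
$T'$ contains a block with colour $\kappa$ and list $\Lambda$, which must belong to
$S'$, and so $\kappa'\notin\Lambda$. This contradiction shows that
$\kappa=\kappa'$.

Thus in both supports the auxiliary blocks are the blocks of colour $\kappa$.
Their headers show that $|S|=|S'|=s$ and that the same indices $j$ occur. By
Lemma \ref{lem:model}(i), the two pieces are copies of the same piece of $U_s$. So
the same native indices $i$ occur as well, and since native blocks are numbered in
increasing order, $\sigma_i=\sigma_i'$ for each of them. The polynomials $G$ and
$G'$ therefore agree in at least $(s+1)(2k-2)\ge2ks$ points. Hence they are equal,
and $\sigma_i=\sigma_i'$ for all $i\le s$.

If $T=T'$, then also $g$ and $g'$ agree in more than $s$ points, and so $S=S'$. To
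find $S$, try each colour in $T$ as $\kappa$, look up the piece of the model by
binary search, interpolate, and check the result. This proves (i).

In (ii), the multiset of zones is fixed, and hence so is the piece of the model.
The missing block corresponds to one of the $k$ blocks of this piece. Once we
choose which, we know the indices of the $k-1$ given blocks. As $k-1\ge s$, their
offsets determine $g$, and $g$ determines the offset of the missing block.
\end{proof}

Call $S$ \emph{active} unless $E(S)$ is a non-seed piece of $U(S')$ for an active
$S'$. This is a valid recursion, since such an $S'$ is smaller than $S$. A box is
\emph{free} if it lies in no $U(S)$ with $S$ active. By Lemma \ref{lem:place}(i),
the free boxes and the families $U(S)$ with $S$ active partition $\E$. We call
each of them the \emph{owner} of its edges.

\subsection{Joining the circuits}

We now split all of $\E$ into circuits. For active $S$, the family $U(S)$ inherits
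its circuits from the model. Each free box that involves $R$ gets one fixed
orientation from Lemma \ref{lem:box}, and each component gets an Euler tour. The
circuits obtained so far are \emph{minor}. Each has a transversal arc with a
regular tail, by Lemma \ref{lem:model}(ii) and its proof. Fix such an arc, in the
same way in all copies, and call it the \emph{hook} of the circuit.

The remaining free boxes get the standard orientation. For a sequence $u$ of $k-1$
distinct regular blocks, let $F(u)$ be the set of regular blocks that complete $u$
to a free box. By Lemma \ref{lem:place}(ii),
\begin{equation}\label{eq:dense}
\min F(u)<2k,\ \text{ and any $4k$ consecutive regular blocks include a member of
$F(u)$.}
\end{equation}
For $Y\in F(u)$, let $\langle u,Y\rangle$ be the component with circular order
$uY$. By Lemma \ref{lem:standard}, it contains every vertex whose sequence of
blocks is $u$.

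All boxes within zone $0$ are free. The components on the blocks $0,\ldots,k$ have
a connected union, because any circular order of $k$ of these blocks can be turned
into any other by repeatedly replacing a block by the unused one. Fix an Euler tour
of this union, with a first arc, and call it the \emph{root}. Fix also an Euler
tour of every other component, in the same way in all boxes. These tours and the
root are the \emph{major} circuits.

To every circuit except the root we assign a \emph{host}. This is an arc of a
major circuit whose head is the tail of the hook.
\begin{itemize}
\item Write a major circuit other than the root as $\langle u,Y\rangle$, where
$Y>k$ is its largest block. Let $w$ consist of the first symbols of the blocks of
$u$. Its hook is the arc $wy$ with $y\in Y$ and $\eps(y)=0$. Its host is the arc
$y'w$ with $y'$ in the block $\min F(u)$ and $\eps(y')=0$.
\item Let a minor circuit have hook $wy$, and let $u$ be the sequence of blocks of
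$w$. Let $Y$ be the block of $y$, or $0$ if $y\in R$. Let $Y'$ be the member of
$F(u)$ nearest to $Y$, the smaller one in case of a tie. The host is the arc $y'w$
with $y'\in Y'$ and $\eps(y')=1$.
\end{itemize}
These arcs exist and are unique by Lemma \ref{lem:standard}. A circuit is a
\emph{child} of its host. The children of an arc are ordered by the last symbols of
their hooks, and every circuit is read starting from its hook.

\begin{theorem}\label{thm:cycle}
Start with the root, and recursively insert after each arc all of its children, in
order. The recursion has depth $O(k^2)$, and the last symbols of the resulting
sequence of arcs form a universal cycle for $\E$.
\end{theorem}

\begin{proof}
Let $\langle u,Y\rangle$ be a major circuit other than the root, with largest block
$Y$. We claim that $\min F(u)<Y$. For $Y\ge2k$ this follows from
\eqref{eq:dense}. Otherwise $u$ lies in zone $0$, so $\min F(u)$ is the least block
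outside $u$, and this is less than $k$.

Passing to the component of the host therefore replaces the largest block by a
smaller one, which is less than $2k$. After at most $k$ such steps all blocks are
less than $2k$, and their sum keeps decreasing. So the root is reached in $O(k^2)$
steps. A minor circuit needs one more step. Hence every circuit is inserted
exactly once. Each insertion splices a closed walk into a closed walk at a common
vertex, and the result is an Euler tour of our orientation of $\E$.
\end{proof}

\section{A loopless algorithm}

During initialization we compute $p$ and $X$. We also tabulate the circuits of the
$k$ models, of one box involving $R$, of one standard box, and of the root. The
table of a circuit lists the blocks that the circuit meets, and records each symbol
as an index into this list together with a position in the block. The tables take
$2^{O(k^3\log k)}$ words and as many operations, and $X$ takes $O(\log n)$
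operations. The cycle is produced by calling the following procedure on the root.

\begin{center}
\fbox{\parbox{.94\linewidth}{
\begin{tabbing}
XX \= XX \= XX \= XX \= \kill
\textbf{procedure} \textsf{Tour}$(K)$ \\
\> compute the actual numbers of the blocks that $K$ meets; \\
\> \textbf{for} each arc $x_1\cdots x_k$ of $K$, in order, \textbf{do} \\
\> \> \textsf{output}$(x_k)$; \\
\> \> \textbf{if} $K$ is major \textbf{and} $\eps(x_1)\in\{0,1\}$ \textbf{then} \\
\> \> \> \textbf{for} each child $K'$ of the arc, in order, \textbf{do} \textsf{Tour}$(K')$;
\end{tabbing}
}}
\end{center}

The output and the test take $O(1)$ operations from the table. To find children we
need to find owners. Whether a set $S$ is active is decided by at most $k$
successive applications of Lemma \ref{lem:place}(i). So the owner of a piece can be
found, and membership in $F(u)$ can be tested, in $k^{O(1)}$ operations.

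Now let $y'w$ be an arc of a major circuit, where $y'$ lies in the block $Y'$ and
$w$ has the sequence of blocks $u$.

If $\eps(y')=0$, the arc has no children unless $Y'=\min F(u)$ and $w$ consists of
first symbols. In that case its children are the circuits $\langle u,Y\rangle$ for
which $Y\in F(u)$ exceeds $k$ and all blocks of $u$. By \eqref{eq:dense}, we find
the next child, or the end of the list, by testing at most $4k$ blocks.

If $\eps(y')=1$, then by \eqref{eq:dense} the hook of any child lies in a box
formed by $u$ and either $R$ or a block within distance $4k$ of $Y'$. We find the
owner of each such box and look up the minor circuits whose hook lies in the box
and has tail $w$. There are at most two, namely one short circuit and the Euler
tour of one component. We keep those whose host is $y'w$. This gives $O(k)$
children in $k^{O(1)}$ operations.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
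Charge to each call on a major circuit the search that found it, its own steps, and
the calls on its minor children. A major circuit has at least $k!$ arcs, and by
Lemma \ref{lem:standard} a fraction $2/k!$ of them pass the test. By
Lemma \ref{lem:model}(iii), a minor circuit with $\ell$ arcs costs
\[
k^{O(1)}\,(2k+3k^2\ell/Q)+O(\ell)=k^{O(1)}+O(\ell)
\]
operations; the bound also holds for circuits of free boxes, which meet only $k$
blocks. Since $k^{O(1)}/k!$ is bounded, there is an absolute constant $c$ such that
the work charged to a call is at most $c$ times the number of symbols that this
work outputs. The number of these symbols is $2^{O(k^3\log k)}$.

Consider any interval of the computation. Only the $O(k^2)$ calls that are under
way at its two ends have work both inside and outside it. So there is an integer
$W=2^{O(k^3\log k)}$ such that, for every $t$, any $ct$ consecutive operations
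output at least $t-W$ symbols.

Send the symbols to a queue of capacity $W+1$, and fill the queue during
initialization. After that, alternate between two steps. First release one symbol.
Then run the procedure for $c$ operations, stopping early if the queue becomes full
or the procedure ends. Suppose that $t$ rounds have passed since the queue was last
full, and that the procedure has not ended. Then $t$ symbols have left and at least
$t-W$ have arrived, so the queue is not empty. Thus a symbol is released every
$O(1)$ operations. The tables, the stack and the queue occupy $2^{O(k^3\log k)}$
words.
\end{proof}

\section{Further properties}

The cycle can also be entered at an arbitrary place, given either an edge or a
position.

\subsection{A successor rule}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Given an edge, find its owner and look the edge up in the corresponding table. This
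gives the arc $a$ by which it is written, the circuit of $a$, and the place of $a$
on that circuit. If $a$ has children, the next arc is the hook of the first child.
Otherwise, apply the first of the following rules that is available.
\begin{itemize}
\item If $a$ is not the last arc of its circuit, return the next arc of the circuit.
\item If the circuit is the root, return its first arc.
\item If the host of the circuit has a later child, return the hook of the next one.
\item Replace $a$ by that host, and go through these four rules again.
\end{itemize}
By Theorem \ref{thm:cycle} there are $O(k^2)$ rounds, and each takes $k^{O(1)}$
operations.
\end{proof}

\subsection{Ranking}

The \emph{rank} of an edge is the number of arcs that precede it in
Theorem \ref{thm:cycle}. We show that it is given by a formula with finitely many
polynomial cases.

A \emph{Presburger formula} is a first-order formula over the non-negative integers
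that uses addition but not multiplication of variables. A function is a
\emph{piecewise quasi-polynomial} if its domain can be divided into finitely many
regions, each defined by linear inequalities and congruences, such that the function
is a polynomial on each region. We use the following theorem of Woods.

\begin{theorem}[{\cite[Theorem 1.10]{Woods}}]\label{thm:woods}
Let $\Phi(\mathbf c,\mathbf p)$ be a Presburger formula that has finitely many
solutions $\mathbf c$ for each $\mathbf p$. Then the number of these solutions is a
piecewise quasi-polynomial function of $\mathbf p$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Fix $k$ and $\mu$. An arc is reached from the root by going to the $t_0$th arc of
the root, entering the child whose hook ends in the symbol $y_1$, going to the
$t_1$th arc of that child, and so on. Its \emph{address} is the list of positive
integers $(t_0,y_1,t_1,\ldots,y_d,t_d)$, padded with zeros to a length that depends
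only on $k$. All entries are at most $n$, and the arcs appear in lexicographic order
of their addresses. The address of an edge is found in $O(1)$ operations by
following hosts up to the root. Conversely, the edge with a given address is found
by walking down.

We claim that the relation ``the string $a$ is an arc and has address $\alpha$'' is
expressed by a Presburger formula in $a$, $\alpha$, $n$ and $X$. The tables depend
on $n$ only through $n\bmod Q$, so they can be written out as finite disjunctions.
Finding the block of a symbol is a division by the constant $Q$. There are boundedly
many zones, and for each zone $\sigma$ the relation $b=\sigma X+x$ is linear. The
zones of the auxiliary blocks of $S$ depend only on $\sigma_1,\ldots,\sigma_s$. A
condition $g(i)=x$ is linear in the coefficients of $g$, and reducing modulo $X$
subtracts one of boundedly many multiples of $X$. So the auxiliary blocks of $S$ are
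definable from $S$. Activity is defined by a recursion of depth at most $k$. Owners,
the sets $F(u)$, circuits, hooks and hosts then have first-order definitions, and an
address involves boundedly many hosts. This proves the claim.

By Theorem \ref{thm:woods}, the number $\psi(n,X,\alpha)$ of arcs whose address is
lexicographically less than a given vector $\alpha$ is a piecewise quasi-polynomial.
It can therefore be evaluated in $O(1)$ operations. The rank of an edge is the value
of $\psi$ at its address. The address of the edge of rank $t$ is the
lexicographically largest $\alpha$ with entries in $\{0,\ldots,n\}$ for which
$\psi(n,X,\alpha)\le t$. Binary search finds it, one coordinate at a time, with
$O(\log n)$ evaluations.
\end{proof}

\section{Final remarks, open problems}

For every $k\ge3$ and all large admissible $n$, we have obtained universal cycles
for subsets and for multisets that can be generated looplessly and ranked. The
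threshold on $n$ is explicit, but it is far too large for practical use. The
following questions remain.

\begin{itemize}
\item
Is there a successor rule that runs in time polynomial in $k$ and $\log n$ as soon
as $n$ exceeds a fixed power of $k$? The models could then no longer be stored, so
they would have to be described implicitly.
\item
We have not estimated how the constants in Theorem \ref{thm:main}(c) depend on $k$.
Can ranking be done in $k^{O(1)}$ operations with tables of size $O(n)$?
\item
Most of the size of our models comes from adding a whole piece for each window of a
short circuit. For $k=7$ or $8$, is there a model small enough to be built on a
computer?
\end{itemize}

\end{document}
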